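# Strip packing versus bin packing by random horizontal lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Iwama, Ye and Zhang showed that every offline bin packing algorithm, and every online Super Harmonic algorithm, gives a strip packing algorithm with the same asymptotic guarantee. We derive both results, for their unchanged algorithms, from one short lemma. The lemma is proved by drawing random horizontal lines through an optimal packing. The reductions use no linear programming, approximation scheme or weighting function. Their only outside ingredient is Hoeffding's inequality.

## 1. Introduction

In *strip packing*, a list $L$ of rectangles with sides at most 1 is packed, without rotation, into a strip of width 1. We write $\mathrm{OPT}(L)$ for the minimum height. In *bin packing*, a list $I$ of items in $(0,1]$ is packed into unit bins. We write $\mathrm{opt}(I)$ for the minimum number of bins and $\mathrm{size}(I)$ for the sum of the items.

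For either problem, the *asymptotic ratio* $R(A)$ of an algorithm $A$ is the infimum of all $\alpha$ such that its cost is always at most $\alpha$ times the optimum plus a constant. The limsup definition gives the same results; see the end of Section 6.

### Previous work

Han, Iwama, Ye and Zhang [1] proved two transfer theorems. Both are statements in the limit of the algorithms' parameters.

* **Offline** [1, Theorem 2]. Any bin packing algorithm $A$ gives a strip packing algorithm $\mathrm{BP}_A$ with the same asymptotic ratio.
* **Online** [1, Section 3 and Theorem 3]. Any Super Harmonic algorithm $A$ gives an online strip packing algorithm $\mathrm{GP}_A$ with the same guarantee. Seiden's Harmonic++ [2] gives 1.58889.

The bound from [1] is still quoted as the best for online strip packing, against a lower bound of 1.542 [3].

The offline proof in [1] rests on a bound extracted from the Kenyon–Rémila approximation scheme [4]. That bound needs grouping and rounding of widths, a basic solution of a linear program, and a geometric insertion of narrow rectangles. One could use the Karmarkar–Karp integrality gap theorem [5] instead, but the difficulty would again lie in the cited result.

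The online proof in [1] is a separate argument. It extends Seiden's vector-valued weighting system to rectangles and recounts the algorithm's red and blue bins. Simpler weights were found later [6, 7] and could be substituted. They still require an analysis of the algorithm's internal rules, and they transfer only the bound that the weights certify.

These are the simplest routes I know of. My comparisons refer to the arXiv text of [1]; I have not consulted its journal version.

### What is new

1. Both theorems follow from a single lemma with a direct proof. The offline upper bound then takes a few lines.
2. The online theorem becomes a black-box reduction. From any strip packing input we construct a bin packing input on which $A$ does essentially as badly. This transfers the *true* ratio of $A$ and never examines colours, bin groups or weights. It also applies to a class wider than Super Harmonic.

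Several ingredients are borrowed. Horizontal cross-sections are viewed as bins in [1, 4]. Sampling from a fractional solution is randomized rounding [8]. Rothvoß [9] measures the shortage of slots for the $j$ largest items on the scale $1/s_j$, within a much finer discrepancy argument. Shifting along a sorted list and inserting tiny items last go back to [10]. The lemma itself could be deduced from [5], with a better error term. The point here is that independent sampling and one greedy pass suffice.

## 2. The algorithms and the theorems

The algorithms are those called B&P and G&P in [1]. Fix $c>1$. A *slip* is a box of height $c$ in which rectangles are piled on top of one another. Algorithm $A$ treats slips as items whose sizes are their widths. Each bin it opens becomes a *level*, a $1\times c$ section of the strip. We charge for the full height of every level and shelf, which changes the cost by at most $c$.

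### Offline

**Algorithm $\mathrm{BP}_A$.** Sort the rectangles by nonincreasing width. Pile them into slips in this order, starting a new slip when the next rectangle does not fit. A slip is as wide as its first rectangle. Give the last slip its own level, and pack the others with $A$.

Here $A$ sees only nonincreasing lists. Let $R^{\downarrow}(A)\le R(A)$ be its asymptotic ratio on such lists. The two ratios are equal if $A$ ignores the input order, for example if it starts by sorting.

**Theorem 1.** *For every bin packing algorithm $A$,*
$$R^{\downarrow}(A)\le R(\mathrm{BP}_A)\le \frac{c}{c-1}\,R^{\downarrow}(A).$$

Letting $c\to\infty$ gives [1, Theorem 2]. Only the upper bound is proved there. For an order-dependent $A$, the equality stated there must be read with $R^{\downarrow}(A)$.

### Online

Fix thresholds $1=t_1>\dots>t_{k+1}=\varepsilon>0$. As in [1], $\varepsilon$ is small; we need only $\varepsilon\le 1/2$. A size or width in $(t_{i+1},t_i]$ is *wide, of type $i$*. One that is at most $\varepsilon$ is *narrow*.

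Call an online bin packing algorithm *typed* if it has the following two properties.

* It packs narrow items in separate bins by Next Fit. That is, it keeps one open bin and replaces it when an item does not fit.
* Its packing of the wide items depends only on the sequence of their types.

Every Super Harmonic algorithm is typed by its definition [2], with ties broken by bin index, say.

**Algorithm $\mathrm{GP}_A$.** Fix also $0<r<1$.

* Put a wide rectangle of type $i$ into the slip of type $i$ that is filled to height less than $c-1$. If there is none, create a slip of width $t_i$ for it and let $A$ place that slip.
* Put a narrow rectangle with height in $(r^{p+1},r^p]$ on a *shelf*, a $1\times r^p$ section of the strip. For each integer $p\ge0$, fill these shelves from left to right by Next Fit.

**Theorem 2.** *For every typed algorithm $A$,*
$$\frac{\lfloor c\rfloor}{c}\,R(A)\le R(\mathrm{GP}_A)\le \max\Big\{\frac{c}{c-1},\frac1r\Big\}\,R(A).$$
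*In particular, $R(\mathrm{GP}_A)\to R(A)$ as $c\to\infty$ and $r\to1$.*

Seiden [2] proved that the Super Harmonic algorithm Harmonic++ has $R(A)\le1.58889$. Substituting this number gives [1, Theorem 3]. Heydrich and van Stee [7] give a Super Harmonic algorithm with $R(A)\le1.5884$, and that bound transfers as well. Algorithms that use the exact sizes of wide items are not covered, here or in [1].

## 3. The lemma

Fix a nonempty list $L$ of rectangles and a number $b>0$. Put
$$H=\mathrm{OPT}(L),\qquad N=\lceil H/b\rceil+3 .$$
The total area of $L$ is at most $H$.

A *stack* is a collection of rectangles of $L$, or non-overlapping horizontal slices of them, with total height at least $b$. It *backs* an item $s$ if all its members have width at least $s$. Its area is then at least $bs$.

**Lemma.** *Suppose that $\mathrm{size}(I)\le N$ and that the items of $I$ larger than $1/N$ are backed by pairwise disjoint stacks. Then*
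$$\mathrm{opt}(I)\le N+O\big(\sqrt N\log^{3/2}N\big).$$

We use Hoeffding's inequality [11]: if $S$ is a sum of $N$ independent random variables with values in $[0,1]$, then $\Pr[S\le \mathbb E S-\lambda]\le e^{-2\lambda^2/N}$ for every $\lambda>0$.

**Proof.** Let $s_1\ge\dots\ge s_n$ be the items larger than $1/N$. Then $n<N^2$. The stacks backing $s_1,\dots,s_j$ show that the rectangles of width at least $s_j$ have total height at least $jb$.

*Draw the lines.* Draw $N$ independent, uniformly random horizontal lines through an optimal packing of $L$. Regard each line as a bin. Regard each rectangle it crosses as a *slot* in that bin, of the same width.

Let $Y_j$ be the number of slots of width at least $s_j$. A line crosses a rectangle of height $h$ with probability $h/H$, so $\mathbb E Y_j\ge Njb/H\ge j$. Each line contributes a number in $[0,1]$ to $s_jY_j$. Put $\lambda=\sqrt{N\ln N}$. By Hoeffding's inequality,
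$$s_j\,(j-Y_j)<\lambda \tag{1}$$
fails with probability at most $N^{-2}$. Since $n<N^2$, we can fix the lines so that (1) holds for every $j$.

*Fill the slots.* For $j=1,\dots,n$, put $s_j$ into any empty slot that is wide enough. If there is none, reject it.

Suppose $s_j$ is the $\ell$-th rejected item. At that moment all $Y_j$ slots that could hold it are occupied, and only $j-\ell$ items have been placed. So $Y_j\le j-\ell$, and (1) gives $s_j<\lambda/\ell$. The rejected items therefore have total size at most
$$V=\sum_{1\le\ell<N^2}\frac{\lambda}{\ell}\le\lambda(1+2\ln N).$$
Next Fit packs them into at most $2V+1$ extra bins, since any two consecutive bins have total load above 1.

*Add the tiny items.* Put each item of size at most $1/N$ into any bin with room, ignoring the slots. Open a new bin only if necessary. When this happens, every existing bin has load above $1-1/N$. As $(N+2)(1-1/N)\ge N\ge\mathrm{size}(I)$, there are then at most $N+1$ existing bins.

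In all, we use at most $N+2V+2$ bins. ∎

The error term is $O(N^{2/3})$, and $CN^{2/3}\le\delta N+C^3\delta^{-2}$ for all $C,\delta>0$. So the conclusion of the lemma implies, with an absolute constant,
$$\mathrm{opt}(I)\le(1+\delta)\,H/b+O(\delta^{-2})\qquad\text{for all }0<\delta\le1. \tag{2}$$

## 4. The offline upper bound

Take $b=c-1$, and let $I=(s_1,\dots,s_n)$ be the list of slip widths given to $A$. For $j\ge2$, slip $j-1$ is filled to height more than $c-1$ with rectangles of width at least $s_j$. So its contents back $s_j$.

These stacks are disjoint, and their areas give $s_2+\dots+s_n\le H/b\le N$. The lemma therefore applies to $(s_2,\dots,s_n)$. One more bin holds $s_1$, so (2) holds for $I$.

Finally, $\mathrm{BP}_A(L)=c\,A(I)+c$. If $A$ uses at most $\alpha\cdot\mathrm{opt}+\beta$ bins on nonincreasing lists, we get
$$\mathrm{BP}_A(L)\le\alpha(1+\delta)\frac{c}{c-1}\,\mathrm{OPT}(L)+O(c\,\delta^{-2}). \tag{3}$$
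The implied constant depends only on $\alpha$ and $\beta$. Since $\delta$ is arbitrary, the upper bound of Theorem 1 follows. ∎

## 5. The online upper bound

Take $b=\min\{c-1,\;cr\}$. Let $a_{\rm w}$ and $a_{\rm n}$ be the total areas of the wide and the narrow rectangles. We build a list $W$ of wide items that accounts for the levels, and a list $Z$ of narrow items that accounts for the shelves.

**Levels.** List the slips in order of creation, and replace each by the width of its *narrowest* rectangle. Call this list $W$. No type has changed, so $\mathrm{GP}_A$ uses exactly $A(W)$ levels.

At most one slip of each type is filled to height less than $c-1$. So all but at most $k$ items of $W$ are backed by the contents of their own slips. These backed items have total size at most $a_{\rm w}/b$.

**Shelves.** The open shelves have total height at most $\sum_{p\ge0}r^p=1/(1-r)$. Let $\sigma$ be the total height of the closed ones.

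Each closed shelf has its own *blocker*, the rectangle that did not fit on it. Suppose the shelf has height $\rho$ and its blocker has width $w$. The blocker and the rectangles on the shelf are all taller than $r\rho$. Hence the rectangles on the shelf have area at least $(1-w)r\rho$. Cut a slice of height $r\rho$ from the blocker.

Pile these slices into one column of height $r\sigma$, widest at the bottom. Let $z(y)$ be the width of the column at height $y$, using the lower slice at a boundary. Summing the area bound over the closed shelves gives
$$\int_0^{r\sigma}(1-z(y))\,dy\le a_{\rm n}.$$

Put $m=\lfloor r\sigma/b\rfloor$ and $z_i=z(ib)$ for $1\le i\le m$. The part of the column between heights $(i-1)b$ and $ib$ backs $z_i$. For $i<m$, the part between $ib$ and $(i+1)b$ contributes at least $b(1-z_i)$ to the integral. Hence
$$\sum_{i=1}^m(1-z_i)\le a_{\rm n}/b+1. \tag{4}$$

If $m=0$, let $Z$ be empty. Otherwise call an item of size $\eta=\min\{z_m,1/m,1/N\}$ a *grain*. Define $Z$ by feeding Next Fit as follows:

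> For $i=1,\dots,m$: present grains until the load of the open bin exceeds $1-z_i$, and then present $z_i$.

Round $i$ starts with load $0$ or $z_{i-1}$, which is at most $1/2\le1-z_i$. All its grains fit, because $\eta\le z_i$. Then $z_i$ closes the bin, at load at most $1-z_i+\eta$.

So Next Fit closes $m$ bins, and only $z_m$ lies outside them. By (4), $\mathrm{size}(Z)\le a_{\rm n}/b+3$.

**Conclusion.** Let $I$ be $W$ followed by $Z$. Since $A$ is typed, $A(I)\ge A(W)+m$. Also $\sigma<(m+1)b/r\le c(m+1)$. Therefore
$$\mathrm{GP}_A(L)\le c\,A(W)+\sigma+\frac1{1-r}\le c\,A(I)+c+\frac1{1-r}. \tag{5}$$

Remove from $I$ the at most $k$ exceptional items of $W$. The rest has size at most $(a_{\rm w}+a_{\rm n})/b+3\le N$, and all its items other than grains are backed by disjoint stacks. So (2) holds for $I$, with $k$ extra bins. If $A$ uses at most $\alpha\cdot\mathrm{opt}+\beta$ bins, then (5) gives
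$$\mathrm{GP}_A(L)\le\alpha(1+\delta)\,\frac cb\,\mathrm{OPT}(L)+O(c\,\delta^{-2})+\frac1{1-r}.$$
The implied constant depends only on $\alpha$, $\beta$ and $k$. Since $c/b=\max\{c/(c-1),1/r\}$ and $\delta$ is arbitrary, the upper bound of Theorem 2 follows. ∎

## 6. The lower bounds and consequences

The performance guarantees are now proved. The lower bounds show that the limiting ratios are exactly those of $A$.

**Lower bound in Theorem 1.** Given a nonincreasing list $I$, replace each item $s$ by $\lceil c\rceil$ rectangles of width $s$ and height $c/\lceil c\rceil$. Add one more copy of the last rectangle, to occupy the last slip. On this input $L$, algorithm $\mathrm{BP}_A$ gives exactly $I$ to $A$. Thus $\mathrm{BP}_A(L)\ge c\,A(I)$, while $\mathrm{OPT}(L)\le c\,\mathrm{opt}(I)+1$. ∎

**Lower bound in Theorem 2.** Let $I$ have wide part $W$ and narrow part $Z$. Replace each item $s$ of $W$ by $\lceil c-1\rceil$ equal rectangles of width $s$ and total height $c-1$. These fill exactly one slip. Then present the whole list $Z$, as rectangles of height 1, $\lfloor c\rfloor$ times in succession. The resulting input $L$ has $\mathrm{OPT}(L)\le c\,\mathrm{opt}(I)$.

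Next Fit splits a list into the fewest possible consecutive blocks of size at most 1. So each copy of $Z$ meets at least $A(Z)$ shelves, and opens at least $A(Z)-1$ of them. Hence
$$\mathrm{GP}_A(L)\ge c\,A(W)+\lfloor c\rfloor\,(A(Z)-1)\ge\lfloor c\rfloor\,(A(I)-1).\qquad∎$$

**The offline corollaries of [1].** Inequality (3) transfers the ratios $11/9$ of First Fit Decreasing and $71/60$ of Modified First Fit Decreasing, with additive term $O(\delta^{-2})$ for constant $c$.

The scheme of [5] uses $(1+\delta)\,\mathrm{opt}+O(\delta^{-2})$ bins, in time polynomial in the input length and $1/\delta$. With $c=1+1/\delta$, Section 4 turns it into a strip packing of height $(1+\delta)^3\,\mathrm{OPT}+O(\delta^{-3})$. This is an asymptotic fully polynomial approximation scheme.

**The limsup definition.** In [1], the ratio is the limiting worst case as the optimum tends to infinity. The same proofs apply, because in each construction the new optimum tends to infinity with the old one.

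* In Section 4, $H\le c\,\mathrm{opt}(I)+c$.
* In Section 5, this follows from (5) and the trivial bound $A(I)\le(2+1/\varepsilon)\,\mathrm{opt}(I)+1$.
* In the lower bounds, the area of $L$ is at least $(c-1)\,\mathrm{size}(I)$, and $\mathrm{opt}(I)\le2\,\mathrm{size}(I)+1$.
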